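\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The optimal Gaussian weight for closed range of $\dbar$ on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
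Harrington and Raich proved that $\dbar$ has closed range in $L^2_{0,q}(\Om,e^{-t|z|^2})$ on a weakly $Z(q)$ domain when $t$ has the correct sign and $|t|$ exceeds an unspecified constant. We replace that constant by an explicit one, which depends only on the geometry at infinity, and we prove that it is optimal. In particular, their theorem does not extend to all $t$ of the correct sign. We then show that it does extend to all such $t$ on every uniformly smooth domain satisfying $Z(q)$ uniformly.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\C^n$ be a smooth domain, possibly unbounded and not necessarily pseudoconvex. We ask for which $t\in\R$ the Cauchy--Riemann operator has closed range in $L^2_{0,q}(\Om,e^{-t|z|^2})$. On a bounded domain the value of $t$ is irrelevant. On an unbounded domain it matters, and $t=0$ is impossible if $\Om$ contains arbitrarily large balls \cite{HRa}. Every $t>0$ works when $\Om$ is pseudoconvex, by H\"ormander \cite{Hor65}, and more generally when $\Om$ is weakly $q$-convex in the sense of Ho \cite{Ho91}.

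Harrington and Raich introduced the much weaker condition weak $Z(q)$ in \cite{HR15}. It is expressed through a hermitian matrix $\Up$. Their main theorem in \cite{HRa} gives closed range on uniformly $C^3$ weakly $Z(q)$ domains when $t$ has the sign of $q-\Tr\Up$ and $|t|$ is large enough to absorb errors involving two derivatives of $\Up$. Large $|t|$ is also required in their work on Sobolev spaces \cite{HRc}, and in their work on uniformly $Z(q)$ domains \cite{HRb} outside the weakly $q$-convex case. The necessary conditions of \cite{HRd} concern the limit $t\to\infty$, and the vanishing theorems of \cite{CHR} concern relatively compact domains. Since the dilation $\Om\mapsto\lambda\Om$ replaces $t$ by $t/\lambda^2$, small $t$ is a question about the geometry of $\Om$ at large scales. We know of no earlier treatment of it.

The best statement one could hope for is that every $t$ of the correct sign works. We show that this is false under weak $Z(q)$ and true under uniform $Z(q)$. More precisely, under the hypotheses of \cite{HRa} it suffices that $|t|$ exceed
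\[
T=\limsup_{z\to\infty}\frac{|\dbar\Up|^2+|\dbar(\Up-\Up^2)^{1/2}|^2}{|q-\Tr\Up|}.
\]
For each $2\le q\le n-1$ there is a uniformly $C^\infty$ domain on which $T>0$ and closed range fails for all $0<t\le T$. On a uniformly $Z(q)$ domain, however, no lower bound on $|t|$ is needed. This last result is a vanishing theorem of Kodaira type under partial positivity, where one normally needs high powers of the line bundle (compare \cite{AG62,Ott12}). It does not come from integration by parts. Instead, we carry cohomology classes from $\Om$ to a large dilate of $\Om$ at a cost $e^{CR}$ on the ball of radius $R$, and any Gaussian weight absorbs this cost.

Section \ref{sec:defs} contains the definitions and the three theorems. Section \ref{sec:basic} proves a sharp basic estimate and deduces the bound $T$. Section \ref{sec:small} treats uniformly $Z(q)$ domains, and Section \ref{sec:examples} constructs the extremal examples.

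\section{Weakly $Z(q)$ domains}\label{sec:defs}

\subsection{Notation}
Throughout, $\Om\subset\C^n$ is an open set with $C^2$ boundary $b\Om$ and defining function $\rho$. Neither $\Om$ nor $b\Om$ has to be connected. We write $B_r=B(0,r)$, and subscripts on functions denote complex derivatives. Let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of $(\rho_{j\bar k})$ restricted to $\ker\p\rho$. Let $\Lambda_q(\vp)$ be the sum of the $q$ smallest eigenvalues of $(\vp_{j\bar k})$; this is superadditive in $\vp$. For a hermitian matrix $A=(A^{j\bar k})$ put $A\cdot\vp=\sum A^{j\bar k}\vp_{j\bar k}$. For any matrix function $S$ put $|\dbar S|^2=\sum_k|\p S/\p\bar z_k|^2$, using the Hilbert--Schmidt norm.

The forms $d\bar z_J$ are declared orthonormal, and
\[
\|f\|_\vp^2=\int|f|^2e^{-\vp},\qquad Q_\vp(f)=\|\dbar f\|_\vp^2+\|\dbar^*_\vp f\|_\vp^2 .
\]
A subscript $t\in\R$ stands for $\vp=t|z|^2$. We say that $E_q(\vp)$, or $E_q(t)$, holds on $\Om$ if
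\[
\|f\|_\vp^2\le C\,Q_\vp(f)\qquad\text{for all }f\in L^2_{0,q}(\Om,e^{-\vp})\cap\Dom(\dbar)\cap\Dom(\dbar_\vp^*).
\]
By \cite[\S1.1]{Hor65}, this is equivalent to the following: every $\dbar$-closed form in $L^2_{0,q}(\Om,e^{-\vp})$ is $\dbar$-exact, and $\dbar$ has closed range in $L^2_{0,q+1}(\Om,e^{-\vp})$. Hence $E_q(\vp)$ is unaffected by adding a bounded function to $\vp$. It implies that $\dbar^*_\vp$ has closed range in degrees $q-1$ and $q$, that $\ker\Box_q=\{0\}$, and that $N_q$, $\dbar N_q$, $\dbar^*_\vp N_q$ and their adjoints are bounded. It suffices to verify the inequality for $C^1$ forms in $\Dom(\dbar^*_\vp)$ with compact support in $\bar\Om$, since these are dense in the graph norm \cite[Lemma 3.2]{HRa}.

\subsection{Weak $Z(q)$ and the range of weights}

\begin{defn}\label{defn:weak}
A hermitian $n\times n$ matrix $\Up$ and an $n\times N$ matrix $\sigma$ are \emph{admissible} if they are Lipschitz on $\bar\Om$, $\sigma\sigma^*=\Up-\Up^2$, and $\sum_j\rho_j\Up^{j\bar k}=0$ on $b\Om$ for all $k$. Note that then $0\le\Up\le I$. We set
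\[
\Gamma=|\dbar\Up|^2+|\dbar\sigma|^2 .
\]
We say that $\Om$ satisfies \emph{weak $Z(q)$ with sign $\pm$} if there are admissible $\Up,\sigma$ such that
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\mu_1+\dots+\mu_q\ge\Up\cdot\rho$ on $b\Om$;
\item $\inf_{\bar\Om}\pm(q-\Tr\Up)>0$.
\end{enumerate}
\end{defn}

\begin{rem}
Every domain covered by \cite[Theorem 2.4]{HRa} satisfies this definition. (As corrected in \cite{HRc}, that theorem includes the hypothesis of positive reach.) Indeed, \cite[Lemma 3.1]{HRa} extends $\Up$ to $\C^n$ with bounded $C^2$ norm, preserving $0\le\Up\le I$ and (ii). A nonnegative matrix function on $\C^n$ with bounded second derivatives has a Lipschitz square root \cite[Theorem 5.2.3]{SV}, so we may take $\sigma=(\Up-\Up^2)^{1/2}$.
\end{rem}

\begin{thm}\label{thm:T}
Let $1\le q\le n-1$, and let $\Om$ satisfy weak $Z(q)$ with sign $\pm$. Set
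\[
T=\operatorname*{ess\,lim\,sup}_{z\in\Om,\ z\to\infty}\ \frac{\Gamma}{|q-\Tr\Up|}<\infty,
\]
with $T=0$ if $\Om$ is bounded. Then $E_q(t)$ holds on $\Om$ whenever $\pm t>T$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $2\le q\le n-1$. There is a domain $\Om\subset\C^n$ with connected boundary, positive reach and a uniformly $C^\infty$ defining function which has the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Om$ satisfies weak $Z(q)$ with sign $+$, all derivatives of $\Up$ and $\sigma$ are bounded, and $T=\frac14$.
\item For $0<t\le\frac14$, the range of $\dbar:L^2_{0,q-1}(\Om,e^{-t|z|^2})\to L^2_{0,q}(\Om,e^{-t|z|^2})$ is not closed.
\item If $q\le n-2$, then $\C^n\setminus\bar\Om$ satisfies the hypotheses of \cite[Theorem 2.4]{HRa} in degree $n-1-q$ with sign $-$, and $E_{n-1-q}(t)$ fails on it for $-\frac14\le t<0$.
\end{enumerate}
\end{thm}

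Thus in Theorem \ref{thm:T} one can neither multiply $T$ by a constant less than $1$ nor include the endpoint $t=T$. We now turn to nondegenerate Levi forms.

\begin{defn}
For $M\ge1$ and $1\le q\le n-1$, let $\Z^+_q(M)$ be the set of real $\rho\in C^2(\C^n)$ such that
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item the derivatives of $\rho$ of order at most $2$ are bounded by $M$ and are $M$-Lipschitz;
\item $|\nabla\rho|\ge1/M$ and $\mu_q\ge1/M$ at every point where $|\rho|<1/M$.
\end{enumerate}
For $0\le q\le n-2$, define $\Z^-_q(M)$ in the same way with $\mu_{q+1}\le-1/M$ in place of $\mu_q\ge 1/M$. We write $\Om_\rho=\{\rho<0\}$.
\end{defn}

These classes are invariant under translations and compact in $C^2_{\rm loc}$, and $\rho\in\Z_q^-(M)$ if and only if $-\rho\in\Z^+_{n-1-q}(M)$. Suppose a domain has connected boundary, positive reach and a uniformly $C^3$ defining function, and satisfies the uniform $Z(q)$ condition of \cite{HRb}. Then it is of the form $\Om_\rho$ with $\rho$ in one of these classes: truncate the signed distance function, which is uniformly $C^3$ by \cite{HR13}.

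\begin{thm}\label{thm:all}
Let $q\ge1$ and $\rho\in\Z_q^\pm(M)$. Then $E_q(t)$ holds on $\Om_\rho$ whenever $\pm t>0$.
\end{thm}

\begin{rem}
With sign $+$, the hypotheses of Theorems \ref{thm:T} and \ref{thm:all} pass from $q$ to $q+1$ without increasing $T$ (see \cite{HRc}), so closed $(0,q+1)$-forms are exact as well. With sign $-$ we assert only closed range in that degree.
\end{rem}

\begin{rem}
For $q=1$ with sign $+$, weak $Z(q)$ is pseudoconvexity and every $t>0$ works. Theorem \ref{thm:sharp} rules out the analogous statement in all other cases but one. We do not decide the remaining case, $q=n-2$ with sign $-$, when the Levi form degenerates. Also, our constant in Theorem \ref{thm:all} comes from a compactness argument and is not effective.
\end{rem}

\section{The basic estimate}\label{sec:basic}

Integrating by parts in the directions selected by $\Up$ is the method of \cite{HR15,HRa}. When $\Up$ is the projection onto $\ker\p\rho$, Chakrabarti and Harrington \cite{CH} found that the second derivatives of $\Up$ cancel. For general $\Up$ we recover this cancellation with the help of $\sigma$; square roots play a similar role for Fokker--Planck equations in \cite{LL}. Below, $dS$ is surface measure divided by $|\nabla\rho|$.

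\begin{lem}\label{lem:scalar}
Let $\Up,\sigma$ be admissible, let $\vp\in C^2(\bar\Om)$ be real, and let $g\in C^1(\bar\Om)$ have compact support. With $F=|g|^2e^{-\vp}$,
\[
\sum_j\|g_{\bar j}\|_\vp^2\ \ge\ -\int_\Om(\Up\cdot\vp+\Gamma)F-\int_{b\Om}(\Up\cdot\rho)F\,dS .
\]
\end{lem}

\begin{proof}
We may assume that $g$ is smooth. Put $\gamma=ge^{-\vp/2}$ and define row vectors by
\[
a_j=(g_j-\vp_jg)e^{-\vp/2},\qquad b_j=\overline{g_{\bar j}}\,e^{-\vp/2},\qquad\alpha=\bar\gamma a,\qquad\beta=\gamma b .
\]
Direct differentiation gives $F_j=\alpha_j+\beta_j$ and
\[
\p_j\bar\beta_k-\p_{\bar k}\alpha_j=b_j\bar b_k-a_j\bar a_k+\vp_{j\bar k}F .
\]
Multiply by $\Up^{j\bar k}$, sum, and integrate by parts. There is no boundary term, so with the column vector $V^j=\sum_k\p_{\bar k}\Up^{j\bar k}$ we get
\begin{equation}\label{eq:first}
\int_\Om\big(b\Up b^*-a\Up a^*+(\Up\cdot\vp)F\big)=\re\int_\Om(\alpha-\beta)V .
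\end{equation}

Next let $X=\sum X^j\p_j$ be a Lipschitz vector field with $X\rho=0$ on $b\Om$, and put $\dv X=\sum\p_jX^j$. We sum over repeated indices. For a smooth $(1,0)$ field $Y$,
\begin{multline*}
\p_j(F\bar X^k\p_{\bar k}Y^j)-\p_{\bar k}(F\bar X^k\dv Y)\\
=F_j\bar X^k\p_{\bar k}Y^j-(\bar XF)\dv Y+F\big(\p_{\bar k}Y^j\,\overline{\p_{\bar j}X^k}-\overline{\dv X}\dv Y\big),
\end{multline*}
and the integral of the left side over $\Om$ is $\int_{b\Om}F\rho_j\bar X(Y^j)\,dS$. Let $Y$ run through mollifications of a Lipschitz extension of $X$. Then $\nabla Y\to\nabla X$ boundedly almost everywhere, and the tangential derivatives on $b\Om$ converge weak-$*$. Moreover $\rho_j\bar X(X^j)=-\rho_{j\bar k}X^j\bar X^k$ on $b\Om$, because $\rho_jX^j=0$ there. Adding $\int_\Om(XF)\overline{\dv X}$ to the limiting identity gives
\begin{multline}\label{eq:X}
\int_\Om F_j\,\p_{\bar k}(X^j\bar X^k)=2\re\int_\Om(XF)\overline{\dv X}\\
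+\int_\Om F\big(|\dv X|^2-\p_{\bar k}X^j\,\overline{\p_{\bar j}X^k}\big)-\int_{b\Om}F\rho_{j\bar k}X^j\bar X^k\,dS .
\end{multline}

Consider the block matrices $\Sigma=(\Up\ \ \sigma)$ and $\Sigma'=(\Up-I\ \ \sigma)$. They satisfy
\begin{equation}\label{eq:Sigma}
\Sigma\Sigma^*=\Up,\qquad\Sigma'\Sigma'^*=I-\Up,\qquad\Sigma\Sigma'^*=0 .
\end{equation}
By the first relation, each column $X$ of $\Sigma$ satisfies $X\rho=0$ on $b\Om$. Let $W$ be the column vector whose entries are the numbers $\overline{\dv X}$. Its first $n$ entries form $V$, so $\Sigma W-V=\Sigma'W$. Summing \eqref{eq:X} over the columns yields
\[
\re\int_\Om(\alpha+\beta)V=2\re\int_\Om(\alpha+\beta)\Sigma W+\int_\Om F(|W|^2-e)-\int_{b\Om}(\Up\cdot\rho)F\,dS,
\]
where $e=\sum_X\p_{\bar k}X^j\,\overline{\p_{\bar j}X^k}\le|\dbar\Sigma|^2=\Gamma$. Insert this in \eqref{eq:first}, writing $\alpha-\beta=(\alpha+\beta)-2\beta$:
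\begin{multline*}
\int_\Om|b|^2=\int_\Om\Big[a\Up a^*+b(I-\Up)b^*+2\re(\alpha\Sigma+\beta\Sigma')W+F|W|^2\Big]\\
-\int_\Om(\Up\cdot\vp+e)F-\int_{b\Om}(\Up\cdot\rho)F\,dS .
\end{multline*}
By \eqref{eq:Sigma}, $|\alpha\Sigma+\beta\Sigma'|^2=F\,(a\Up a^*+b(I-\Up)b^*)$. Hence the bracket is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

For a compactly supported $(0,q)$-form $f\in C^1(\bar\Om)\cap\Dom(\dbar^*_\vp)$, the Morrey--Kohn--H\"ormander identity \cite{Hor65} gives
\begin{equation}\label{eq:MKH}
Q_\vp(f)\ge\sum_{J,j}\|\p_{\bar j}f_J\|_\vp^2+\int_\Om\Lambda_q(\vp)|f|^2e^{-\vp}+\int_{b\Om}(\mu_1+\dots+\mu_q)|f|^2e^{-\vp}dS .
\end{equation}
This is trivially true for $q=0$. For $q=n$ there is no boundary term, since $f=0$ on $b\Om$. Applying Lemma \ref{lem:scalar} to each $f_J$, we obtain the basic estimate.

\begin{prop}\label{prop:basic}
For admissible $\Up,\sigma$, for $0\le q\le n-1$, and for $f$ as above,
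\[
Q_\vp(f)\ge\int_\Om\big(\Lambda_q(\vp)-\Up\cdot\vp-\Gamma\big)|f|^2e^{-\vp}+\int_{b\Om}\big(\mu_1+\dots+\mu_q-\Up\cdot\rho\big)|f|^2e^{-\vp}dS .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Let $\theta=\inf|q-\Tr\Up|$. Since $|t|>T$, there is $c>0$ such that $t(q-\Tr\Up)-\Gamma\ge2c$ almost everywhere outside some ball. We repair this inequality inside the ball with a bounded change of weight.

Let $\eta=\frac12\min(\theta,1)$ and $\psi=(1+|z|^2)^{1-\eta}$. The complex Hessian of $\psi$ is $\kappa(I-\eta N)$, where $\kappa=(1-\eta)(1+|z|^2)^{-\eta}$, $N\ge0$ and $\Tr N\le1$. Therefore
\[
\Lambda_q(\pm\psi)-\Up\cdot(\pm\psi)\ge\kappa(\theta-\eta)>0 .
\]
For large $K$, the weight $\vp_0=t|z|^2\pm K\psi$ thus satisfies $\Lambda_q(\vp_0)-\Up\cdot\vp_0-\Gamma\ge2c$ almost everywhere in $\Om$. Take $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$, and put $\vp=t|z|^2\pm K\chi(z/R)\psi$. On $|z|\ge R$, the Hessian of $K\chi(z/R)\psi$ is $O(KR^{-2\eta})$. So for large $R$ we have $\Lambda_q(\vp)-\Up\cdot\vp-\Gamma\ge c$ almost everywhere. Proposition \ref{prop:basic} gives $E_q(\vp)$, and $\vp-t|z|^2$ is bounded.
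\end{proof}

We will also need the following consequence of Proposition \ref{prop:basic} (compare \cite{HRb}).

\begin{lem}\label{lem:large}
There are $c,C>0$, depending only on $n$ and $M$, such that for $\rho\in\Z_q^\pm(M)$, $\pm t\ge0$, and $f$ as above on $\Om=\Om_\rho$,
\[
Q_t(f)\ge(|t|-C)\|f\|_t^2+c\int_{b\Om}|f|^2e^{-t|z|^2}dS .
\]
\end{lem}

\begin{proof}
On $\{|\rho|<1/M\}$, let $\Pi$ be the orthogonal projection onto $\ker\p\rho$, and let $L=\Pi L\Pi$ be the hermitian matrix representing the Levi form. Let $\mathcal I=[0,1/M]$ for sign $+$ and $\mathcal I=[-1/M,0]$ for sign $-$. Let $\vartheta:\R\to[0,\frac\pi2]$ be continuous, equal to $\frac\pi2$ to the left of $\mathcal I$, equal to $0$ to its right, and affine on $\mathcal I$. Take a cutoff $0\le\xi\le1$ supported in $(-1/M,1/M)$ with $\xi(0)=1$. Define
\[
\Theta=\xi(\rho)\Pi\vartheta(L)\quad\text{for sign }+,\qquad
\Theta=\xi(\rho)\Pi\vartheta(L)+(1-\xi(\rho))\tfrac\pi2I\quad\text{for sign }- .
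\]
A Lipschitz function of a hermitian matrix is Lipschitz in that matrix. So $\Up=\sin^2\Theta$ and $\sigma=\sin\Theta\cos\Theta$ are admissible, with $\Gamma\le C$.

For sign $+$, $\Theta$ has rank at most $q-1$, so $\Tr\Up\le q-1$. On $b\Om$,
\[
\mu_1+\dots+\mu_q-\Up\cdot\rho=\mu_q+\sum_{j<q}\mu_j\cos^2\vartheta(\mu_j)\ge1/M .
\]
For sign $-$, at least $q+1$ eigenvalues of $\Theta$ equal $\frac\pi2$, so $\Tr\Up\ge q+1$. The boundary coefficient is now $-\mu_{q+1}-\sum_{j>q+1}\mu_j\sin^2\vartheta(\mu_j)\ge1/M$. Apply Proposition \ref{prop:basic}.
\end{proof}

\section{Closed range for small weights}\label{sec:small}

In this section we prove Theorem \ref{thm:all}. The local steps are versions with uniform bounds of the bumping method of Andreotti and Grauert \cite{AG62}. The global step, Proposition \ref{prop:liouville}, uses the dilations of $\C^n$.

We say that a form $h$ on $\C^n$ is \emph{carried by} $\Om$ if it vanishes almost everywhere outside $\Om$. For such forms, $\dbar h$ is always computed in $\C^n$. A $(0,q)$-form $f$ on $\Om$ determines an $(n,n-q)$-form $f^\sharp$ carried by $\Om$ through $g\wedge f^\sharp=\langle g,f\rangle e^{-\vp}dV$. We normalize lengths so that $\|f^\sharp\|_{-\vp}=\|f\|_\vp$. By $L^2$ Serre duality \cite{CS12}, $f\in\Dom(\dbar^*_\vp)$ exactly when $\|\dbar f^\sharp\|_{-\vp}<\infty$, and then $\dbar f^\sharp=\pm(\dbar^*_\vp f)^\sharp$. Splitting $f$ along $\ker\dbar$ and its orthogonal complement gives the following.
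\begin{itemize}
\item[(D)] Suppose $E_q(\vp)$ holds on $\Om$. If $h$ is an $(n,n-q)$-form carried by $\Om$, and $h$ and $\dbar h$ lie in $L^2(e^{\vp})$, then $h=\dbar v+h'$ with $v,h'$ carried by $\Om$ and
\[
\|v\|_{-\vp}\le C\|h\|_{-\vp},\qquad\|h'\|_{-\vp}\le C\|\dbar h\|_{-\vp}.
\]
Here $C$ depends only on the constant in $E_q(\vp)$.
\end{itemize}
Conversely, $E_q(\vp)$ holds if, in both degrees $n-q$ and $n-q+1$, every closed form in $L^2(e^\vp)$ carried by $\Om$ is $\dbar$ of a form in $L^2(e^\vp)$ carried by $\Om$.

In the next three lemmas, all constants depend only on $n$, $M$, and a bound for the weight parameters.

\begin{lem}\label{lem:model}
Let $\rho\in\Z_q^+(M)$, $\Om=\Om_\rho$ and $p\in b\Om$. There are complex affine coordinates centered at $p$, a radius $r$, a defining function $\tilde\rho$ for $\Om$ on $B_{2r}$, and an open set $G\Subset B_r$ such that:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
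\item $\Lambda_q(\tilde\rho)\ge q$ on $B_{2r}$;
\item $G\subset\Om$ and $G\cap B_{r/2}=\Om\cap B_{r/2}$;
\item $G$ has a defining function in $\Z^+_q(M')$ for which $\mu_1+\dots+\mu_q\ge0$ on $bG$.
\end{enumerate}
The linear part of the coordinate change, its inverse, $1/r$, $M'$ and $\|\tilde\rho\|_{C^2}$ are bounded by constants.
\end{lem}

\begin{proof}
For a large constant $\lambda$, the complex Hessian of $\tilde\rho=\rho+\lambda\rho^2$ at $p$ has $n-q+1$ eigenvalues that are at least $1/(2M)$. Rescale the coordinates along the corresponding eigenvectors so that $\Lambda_q(\tilde\rho)\ge2q$ at $p$. Then (i) holds for small $r$.

Let $k(s)=Kr^{-7}(s-r^2/4)_+^4$ and $\rho_G=\tilde\rho+k(|z|^2)$. Choose $K$, independent of $r$, so that $\rho_G\ge r$ on $|z|=r$. The set $G=\{z\in B_r:\rho_G<0\}$ satisfies (ii), and $\Lambda_q(\rho_G)\ge q$. Consequently $\mu_1+\dots+\mu_q\ge q$ and $\mu_q\ge1$ on the regular level sets of $\rho_G$.

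It remains to bound $|\nabla\rho_G|$ from below where $|\rho_G|\le r^2$. This is clear if $2|z|k'\le\frac12|\nabla\tilde\rho|$. Otherwise $|z|\ge r/2$ and $|z|^2k'\ge cr$. Since $sk'(s)\ge k(s)$, the real radial derivative then satisfies
\[
z\cdot\nabla\rho_G=\tilde\rho+O(r^2)+2|z|^2k'\ge|z|^2k'-O(r^2)\ge cr/2
\]
for small $r$. Finally, compose $\rho_G$ with a smooth nondecreasing function that is the identity below $r^2$ and constant above $r/2$, and extend the result to $\C^n$ by that constant.
\end{proof}

\begin{lem}\label{lem:local}
There are constants $0<r_1<r_2$ and $C$ with the following properties. Let $\rho\in\Z^\pm_q(M)$, $\Om=\Om_\rho$, $p\in b\Om$ and $s\in\R$. All forms below are locally $L^2$ up to the boundary, and all norms are taken over $B(p,r_2)$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item For sign $+$: if $f$ is a closed $(0,q)$-form on $\Om$, there is a form $u$ on $\Om$, vanishing outside a compact subset of $B(p,r_2)$, such that $\dbar u=f$ on $\Om\cap B(p,r_1)$ and $\|u\|_s+\|\dbar u\|_s\le C\|f\|_s$.
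\item For either sign: if $h$ is a closed $(n,n-q)$-form carried by $\Om$, there is a form $v$ carried by $\Om$, with compact support in $B(p,r_2)$, such that $\dbar v=h$ on $B(p,r_1)$ and $\|v\|_s+\|\dbar v\|_s\le C\|h\|_s$.
\end{enumerate}
\end{lem}

\begin{proof}
The weight $s|z|^2$ differs from $s|z-p|^2$ by a pluriharmonic function. After multiplying all forms by a holomorphic exponential, we may therefore ignore the weight. It suffices to solve the equations, with $L^2$ bounds, on a ball of fixed size about $p$, and then to multiply the solutions by a cutoff function.

Consider sign $+$, in the coordinates of Lemma \ref{lem:model}. By \eqref{eq:MKH}, $E_q(\vp)$ holds on $G$ with constant $1$ whenever $\Lambda_q(\vp)\ge1$. Taking $\vp=|z|^2$ proves (a).

For (b) we use a device of H\"ormander \cite{Hor65}. Take $\chi\in C_0^\infty(B_{r/2})$ with $\chi=1$ on $B_{r/4}$, so that $\chi h$ is carried by $G$. The function $\psi=\tilde\rho-|z|^2+r^2/32$ satisfies $\Lambda_q(\psi)\ge0$. It is negative on the support of $\dbar\chi\wedge h$ and positive on a ball $B_{r'}\subset B_{r/4}$ of fixed size. Apply (D) on $G$ with $\vp=|z|^2+\tau\psi_+^3$, $\tau>0$. We obtain forms $h_\tau$ carried by $G$ with
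\[
\dbar h_\tau=\dbar(\chi h),\qquad\int|h_\tau|^2e^{\tau\psi_+^3}\le C\int_{B_r}|h|^2,
\]
where $C$ does not depend on $\tau$. A weak limit $h'$ as $\tau\to\infty$ vanishes on $B_{r'}$, and $\chi h-h'$ is closed and carried by $G$. By (D) with $\vp=|z|^2$, it equals $\dbar v$ with $v$ carried by $G$ and bounded in $L^2$. On $B_{r'}$ we have $\dbar v=h$.

For sign $-$, apply Lemma \ref{lem:model} to $-\rho\in\Z^+_{n-1-q}(M)$, so that $G$ lies outside $\Om$. Solve $\dbar g=h$ on $B_{2r}$ with an $L^2$ bound, and take $\chi\in C_0^\infty(B_{2r})$ with $\chi=1$ on $B_r$. The closed form $\dbar(\chi g)$ equals $h$ on $B_r$, so it is carried by $\C^n\setminus\bar G$. This set has a defining function in $\Z_q^-(M')$. Lemma \ref{lem:large}, with a fixed large negative $t$, and (D) give $\dbar(\chi g)=\dbar v$ with $v=0$ on $G$ and with an $L^2$ bound on $B_r$. On $B_{r/2}$, the form $v$ is carried by $\Om$ and $\dbar v=h$.
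\end{proof}

Fix $0<t_1<t_2$. A \emph{dual pair} on $\Om$ consists of a closed $(0,q)$-form $f$ on $\Om$ with $\|f\|_{t_1}<\infty$ and a closed $(n,n-q)$-form $h$ carried by $\Om$ with $\|h\|_{-t_2}<\infty$. Its \emph{value} is $\int_\Om f\wedge h$, and its \emph{size} is $\|f\|_{t_1}\|h\|_{-t_2}$.

\begin{lem}\label{lem:move}
There are constants $\ep,C>0$ such that the following hold whenever $\rho,\rho'\in\Z_q^\pm(M)$ and $\|\rho-\rho'\|_{C^2(\C^n)}\le\ep$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item For sign $+$: given a dual pair on $\Om_\rho$, there is a dual pair on $\Om_{\rho'}$ with the same value and at most $C$ times the size.
\item For sign $-$ and $\rho'\ge\rho$: every closed $(n,n-q)$-form $h\in L^2(e^{-s|z|^2})$ carried by $\Om_\rho$ can be written $h=\dbar v+h'$, where $v,h'\in L^2(e^{-s|z|^2})$ are carried by $\Om_\rho$ and $\Om_{\rho'}$ respectively.
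\end{enumerate}
\end{lem}

\begin{proof}
Take $r_1,r_2$ from Lemma \ref{lem:local} with $2M$ in place of $M$. Choose a lattice-periodic partition of unity $\{\chi_a\}$ subordinate to balls $U_a$ of radius $r_1/4$. Divide it into finitely many families $\mathcal F_1,\dots,\mathcal F_N$, so that centers in the same family are more than $4r_2$ apart. Put
\[
\rho^j=\rho+(\rho'-\rho)\sum_{a\in\mathcal F_1\cup\dots\cup\mathcal F_j}\chi_a,\qquad\Om^j=\Om_{\rho^j}.
\]
Then $\rho^0=\rho$, $\rho^N=\rho'$, and all $\rho^j$ lie in $\Z_q^\pm(2M)$ if $\ep$ is small. It suffices to pass from $\Om^{j-1}$ to $\Om^j$.

These sets differ only inside balls $U_a$ with $a\in\mathcal F_j$. If they differ at a point of $U_a$, then $|\rho^{j-1}|\le\ep$ at that point. For small $\ep$ there is therefore a point $p_a\in b\Om^{j-1}$ with $\bar U_a\subset B(p_a,r_1)$. The balls $B(p_a,r_2)$ are disjoint.

For (a), apply Lemma \ref{lem:local} at each $p_a$, with $s=t_1$ for $f$ and $s=-t_2$ for $h$. Replace $(f,h)$ by $(f-\sum\dbar u_a,\ h-\sum\dbar v_a)$. The sums converge in the weighted norms, the size grows by a bounded factor, and the value is unchanged by duality. Both new forms vanish on every $B(p_a,r_1)$. Extended by zero, they are thus a dual pair on $\Om^j$ as well. For (b), modify $h$ in the same way and note that the sets $\Om^j$ decrease.
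\end{proof}

\begin{prop}\label{prop:liouville}
If $\rho\in\Z_q^+(M)$ and $0<t_1<t_2$, then every dual pair on $\Om=\Om_\rho$ has value zero.
\end{prop}

\begin{proof}
Put $t_3=(t_1+t_2)/2$. By scaling, $E_q(t_3)$ on $\lambda\Om$ is equivalent to $E_q(\lambda^2t_3)$ on $\Om$. By Lemma \ref{lem:large}, we can fix $\lambda>1$ for which this holds.

Given $\eta>0$, choose $\psi\in C_0^\infty(\C^n)$ with $0\le\psi\le1$, $\psi=1$ on $B_1$, and $|z||\nabla\psi|\le\eta$. A slowly varying function of $\log|z|$ will do. For $R>1$ and $0\le s\le\log\lambda$, set
\[
\Phi_s(z)=e^{-s\psi(z/R)}z,\qquad\rho^s=\rho\circ\Phi_s .
\]
The differential of $\Phi_s$ is $e^{-s\psi(z/R)}(I+O(\eta\log\lambda))$, and its second and third derivatives are $O(1/R)$. Hence, up to a small error, the gradient and Hessian of $\rho^s$ are those of $\rho$ multiplied by $\kappa$ and $\kappa^2$, where $\kappa=e^{-s\psi(z/R)}\in[1/\lambda,1]$. We can thus fix $\eta$ and $M_1$ so that $\rho^s\in\Z^+_q(M_1)$ for all $s$ and all large $R$. From now on, constants are independent of $R$.

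The map $\p_s\Phi_s$ is $O(R)$ and its first two derivatives are $O(1)$. Therefore
\[
\|\rho^s-\rho^{s'}\|_{C^2(\C^n)}\le CR|s-s'| .
\]
So $O(R)$ applications of Lemma \ref{lem:move}(a) turn the given pair into a dual pair $(f,h)$ on $\{\rho^{\log\lambda}<0\}$ with the same value and with size at most $e^{CR}$. Inside $B_R$ this open set coincides with $\lambda\Om$.

Take $\chi\in C_0^\infty(B_R)$ with $0\le\chi\le1$, $\chi=1$ on $B_{R/2}$ and $|\nabla\chi|\le C$. Apply (D) to $\chi h$ on $\lambda\Om$, and integrate by parts:
\[
\Big|\int\chi f\wedge\chi h\Big|\le C\big(\|\dbar\chi\wedge f\|_{t_3}\|\chi h\|_{-t_3}+\|\chi f\|_{t_3}\|\dbar\chi\wedge h\|_{-t_3}\big).
\]
Since $\dbar\chi$ and $1-\chi^2$ vanish on $B_{R/2}$ and $t_1<t_3<t_2$, both the right side and $|\int(1-\chi^2)f\wedge h|$ are at most $Ce^{CR-cR^2}$, with $c>0$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} for sign $+$]
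We prove, by downward induction on $q$, that $E_q(t)$ holds with a constant that is uniform for $\rho\in\Z_q^+(M)$ and for $t$ in a compact subset of $(0,\infty)$. In degree $n$ the estimate holds on every $\Om$ by \eqref{eq:MKH}. Assume the claim in degree $q+1$, and suppose it fails in degree $q$. Then there are $\rho^k\in\Z_q^+(M)$, numbers $s_k\to t>0$, and compactly supported $C^1$ forms $f_k\in\Dom(\dbar^*_{s_k})$ on $\bar\Om_{\rho^k}$ with $Q_{s_k}(f_k)<k^{-1}\|f_k\|_{s_k}^2$.

We first extract a harmonic form on a limit of translates, in the manner of Shnol's theorem and the method of limit operators. Let $m_k$ and $e_k$ be the integrands of $\|f_k\|^2_{s_k}$ and $Q_{s_k}(f_k)$, and let $\omega=(1+|z|^2)^{-n-1}$. Integration with respect to $a\in\C^n$ shows that some $a$ satisfies
\[
\int\omega(z-a)(m_k+ke_k)<C_n\int_{B(a,1)}m_k .
\]
Replace $\rho^k(z)$ by $\rho^k(z+a)$, and $f_k(z)$ by $f_k(z+a)\exp(-s_k(\langle z,a\rangle+|a|^2/2))$. This merely translates $m_k$ and $e_k$. After normalizing, we may thus assume that
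\[
\int_{B_1}m_k=1,\qquad\int\omega\,(m_k+ke_k)\le C_n .
\]
Passing to a subsequence, $\rho^k\to\rho\in\Z^+_q(M)$ in $C^2_{\rm loc}$. Put $\Om=\Om_\rho$.

Fix $\chi\in C_0^\infty(\C^n)$, and let $g$ be a coefficient of $\chi f_k$. By Lemma \ref{lem:large} and \eqref{eq:MKH}, the boundary values of $g$ and its interior derivatives $g_{\bar j}$ are bounded in $L^2$, uniformly in $k$. Extend $g$ by zero. By the trace theorem, its distributional derivatives $g_{\bar j}$ are bounded in $W^{-3/4}(\C^n)$. By the Fourier transform, $g$ is then bounded in $W^{1/4}(\C^n)$. So a subsequence of the $f_k$, extended by zero, converges in $L^2_{\rm loc}(\C^n)$ to a form $f_\infty\ne0$. This form vanishes outside $\Om$, is closed in $\Om$, and satisfies $\int\omega|f_\infty|^2e^{-t|z|^2}<\infty$. The form $h=f_\infty^\sharp$, defined with the weight $t|z|^2$, is closed in $\C^n$.

We now build a dual pair from $f_\infty$ and $h$. Let
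\[
Z(\ep)=\int|f_\infty|^2e^{-(t+\ep)|z|^2}=O(\ep^{-n-1}).
\]
There are arbitrarily small $\ep>0$ with $\ep|Z'(\ep)|\le(n+2)Z(\ep)$, since otherwise $\ep^{n+2}Z(\ep)$ would stay bounded below as $\ep\to0$. For such $\ep$, the form $g=e^{-\ep|z|^2}f_\infty$ satisfies
\[
\int g\wedge h=\|g\|^2_{t-\ep}=\|h\|^2_{-(t-\ep)}=Z(\ep),\qquad\|\dbar g\|_{t-\ep}^2\le\ep^2|Z'(\ep)|\le(n+2)\ep Z(\ep).
\]
By the induction hypothesis there is $v$ on $\Om$ with $\dbar v=\dbar g$ and $\|v\|^2_{t-\ep}\le C\ep Z(\ep)$, where $C$ is independent of $\ep$. Then $(g-v,h)$ is a dual pair for $t_1=t-\ep$ and $t_2=t-\ep/2$. Its value is $Z(\ep)(1+O(\sqrt\ep))$, which is nonzero for small $\ep$. This contradicts Proposition \ref{prop:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} for sign $-$]
We pass to the complement, in the spirit of the duality in \cite{CH}. Let $s=-t>0$ and $j\in\{q-1,q\}$, so that $\rho\in\Z^-_j(M)$. Let $h\in L^2(e^{-s|z|^2})$ be a closed $(n,n-j)$-form carried by $\Om_\rho$. By the converse to (D), it suffices to solve $\dbar v=h$ with $v\in L^2(e^{-s|z|^2})$ carried by $\Om_\rho$.

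For small $\ep>0$, both $\rho$ and $\rho+\ep$ lie in $\Z_j^-(2M)$. By Lemma \ref{lem:move}(b), we may assume that $h$ is carried by $\{\rho<-\ep\}$. H\"ormander's theorem gives $g\in L^2(\C^n,e^{-s|z|^2})$ with $\dbar g=h$. This $(n,n-1-j)$-form is closed on $D=\{\rho>-\ep\}$, and $-\rho-\ep\in\Z^+_{n-1-j}(2M)$. By the case already proved, $g=\dbar u$ on $D$ with $u\in L^2(D,e^{-s|z|^2})$. Let $\chi$ be a smooth function of $\rho$ that equals $1$ for $\rho\ge-\ep/3$ and $0$ for $\rho\le-2\ep/3$. Then $v=g-\dbar(\chi u)$ is the required solution.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with a case in which $T=0$. Write $z=(z',z'')\in\C^p\times\C^{n-p}$ and let $\rho=|z'|^2-|z''|^2+1$. It is shown in \cite[\S5]{HRa} that the orthogonal projection $\Up$ onto $\{(0,v):v\perp z''\}$ satisfies Definition \ref{defn:weak}(i) for every $q$. The same formula defines $\Up$ on all of $\bar\Om$, where $2|z''|^2\ge1+|z|^2$. With $\sigma=0$ we have $\Gamma=O(|z|^{-2})$. So for $q\neq n-p-1$, Theorem \ref{thm:T} gives $E_q(t)$ for every $t$ with the sign of $q-(n-p-1)$.

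The rest of the section proves Theorem \ref{thm:sharp}. As usual for Hartogs domains, the problem reduces to a family of weighted estimates on the base. We first construct weights on $\C^q$, $q\ge2$, which satisfy a degenerate subharmonicity condition but behave like $-|z|^2/4$ away from very thin ridges. Put
\[
x=\re z_2,\qquad S_0=\diag(1,\sin x,0,\dots,0),\qquad A_0=S_0^2 .
\]

\begin{lem}\label{lem:ridge}
For every large $R$ there are a real $\Psi\in C^\infty(\C^q)$ with $A_0\cdot\Psi\ge0$ on $B_{2R}$ and a nonzero $u\in C_0^\infty(B_R)$ such that
\[
\int|\dbar u|^2e^{\Psi+t|z|^2}\le\frac{C}{R^2}\int|u|^2e^{\Psi+t|z|^2}\qquad\text{for }0\le t\le\tfrac14,
\]
where $C$ depends only on $q$.
\end{lem}

\begin{proof}
Let $s=\frac14-R^{-2}$, $b=1-2R^{-2}$, $y=-\log|\sin x|$ and $H(y)=by-Re^{-y}$. Any function $g(y)$ satisfies $\sin^2x\,\p_x^2g=g'+\cos^2x\,g''$. Since $\sin^2x\le R^{-2}+R|\sin x|^3$, we find
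\begin{equation}\label{eq:H}
\sin^2x\,\p_x^2H=b+R|\sin x|^3\ge4s(1+\sin^2x)+R^{-2}.
\end{equation}
Choose a smooth $\xi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Choose a smooth $\eta:[0,\infty)\to[-s,1]$ that equals $-s$ on $[0,1]$ and $1$ on $[2,\infty)$. For large $L$ define
\[
\Psi=H(0)+\int_0^y\xi(\tau/L)H'(\tau)\,d\tau+\eta(y/L)|z|^2 .
\]
Near $\{\sin x=0\}$ this is $|z|^2$ plus a constant, so $\Psi$ is smooth. On $B_{2R}$,
\[
A_0\cdot\Psi=\eta(y/L)(1+\sin^2x)+\tfrac14\xi(y/L)(b+R|\sin x|^3)+O_R(1/L).
\]
By \eqref{eq:H}, the main terms add up to at least $\frac14R^{-2}$ when $y\le2L$. They add up to at least $1$ when $y\ge2L$. Hence $A_0\cdot\Psi\ge0$ on $B_{2R}$ for large $L$.

The function $W=e^{H}=|\sin x|^{-b}e^{-R|\sin x|}$ is periodic, and it is locally integrable because $b<1$. We have $e^\Psi\le We^{|z|^2}$, with $e^\Psi=We^{-s|z|^2}$ where $y\le L$. So $e^\Psi\to We^{-s|z|^2}$ in $L^1(B_R)$ as $L\to\infty$. It therefore suffices to prove the inequality with the weight
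\[
We^{(t-s)|z|^2}=We^{|z|^2/R^2}e^{-(1/4-t)|z|^2}.
\]
Take $u=u_0(z/R)$, where $u_0\in C_0^\infty(B_1)$ equals $1$ on $B_{1/2}$, and put $\kappa=e^{-(1/4-t)R^2/4}$. The integral on the left is at most $CR^{-2}\kappa\int_{B_R}W$, and the integral on the right is at least $\kappa\int_{B_{R/2}}W$. Since $W$ is $\pi$-periodic in $x$, we have $\int_{B_R}W\le C\int_{B_{R/2}}W$ with $C$ depending only on $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $d=n-q$, and write points of $\C^n$ as $(z,w)\in\C^q\times\C^d$.

\emph{The base.} Let $R$ and $\Psi$ be as in Lemma \ref{lem:ridge}, and put $r=|z|/R$. Fix a smooth $\vartheta(r)$ that equals $0$ for $r\le2$ and $\frac\pi2$ for $r\ge3$. Fix a smooth $\zeta(r)\in[0,1]$ that is supported in $[3,6]$ and equals $1$ on $[4,5]$. Define
\[
S_1=I-\zeta(r)\frac{zz^*}{|z|^2},\qquad S=(\cos\vartheta\,S_0\ \ \sin\vartheta\,S_1),\qquad A=SS^* .
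\]
Then $0\le A\le I$ and $\Tr A\ge1$, and $S=(0\ \ I)$ for $r\ge6$.

Let $g$ be a smooth function of $|z|^2$ which is constant for $r\le1$, is convex for $r\le4$, has $g'>0$ for $1<r<5$, and vanishes for $r\ge5$. Let $\chi\in C_0^\infty(B_{3R})$ equal $1$ on $B_{2R}$, and put $\tilde\Psi=\chi\Psi+Kg$. We claim that $A\cdot\tilde\Psi\ge0$ everywhere if $K$ is large. For $r\le2$ this follows from Lemma \ref{lem:ridge}. For $2\le r\le4$, $\tilde\Psi$ is plurisubharmonic. For $4\le r\le5$, $A\cdot\tilde\Psi=K(q-1)g'$, and for $r\ge5$, $\tilde\Psi=0$.

Carry this out for radii $R_k\to\infty$, and translate the results to disjoint balls $B(a_k,7R_k)$ with centers on the $z_1$-axis. This produces a matrix $S$ on $\C^q$, equal to $(0\ \ I)$ outside these balls, all of whose derivatives are bounded. Define
\[
\phi(z)=\sum_km_k^{-1}\tilde\Psi_k(z-a_k),
\]
where the integers $m_k\ge d+k$ are so large that the $k$th term has $C^{k+2}$ norm at most $\ep/k$, for a small $\ep>0$. Then $A\cdot\phi\ge0$, all derivatives of $\phi$ are bounded, and $\phi\to0$ in $C^2$ at infinity.

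\emph{The domain.} Let $\Om=\{|w|^2e^{\phi(z)}<1\}$, and let $\rho=\log|w|^2+\phi$ near $b\Om$. The boundary is connected and uniformly $C^\infty$, with positive reach. Define $J:\C^q\to\C^n$ by $J\xi=(\xi,-\p\phi(\xi)w)$, and let $P$ be the orthogonal projection onto its range. On $b\Om$, the space $\ker\p\rho$ is the orthogonal sum of this range and $\{(0,v):v\perp w\}$. The Levi form at $J\xi+(0,v)$ equals $\sum\phi_{j\bar k}\xi_j\bar\xi_k+|v|^2/|w|^2$. For small $\ep$, the $q$ smallest eigenvalues thus belong to the range of $J$, and $\mu_1+\dots+\mu_q=P\cdot\rho$. Set
\[
\hat A=\tfrac12JAJ^*,\qquad\Up=P-\hat A,\qquad\sigma=2^{-1/2}(I-\hat A)^{1/2}JS .
\]
For small $\ep$ we have $0\le\hat A\le\frac34P$ on $\{|w|\le2\}$, so $\Up$ and $\sigma$ have bounded derivatives of all orders there. Moreover,
\[
\sigma\sigma^*=\hat A-\hat A^2=\Up-\Up^2,\qquad q-\Tr\Up\ge\tfrac12,\qquad\mu_1+\dots+\mu_q-\Up\cdot\rho=\tfrac12A\cdot\phi\ge0 .
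\]
Hence $\Om$ satisfies weak $Z(q)$ with sign $+$.

\emph{The value of $T$.} At infinity, $J$ tends in $C^1$ to the inclusion $\C^q\to\C^n$, and the derivatives of $\vartheta$ and $S_1$ tend to zero. Up to $o(1)$, only the dependence on $\sin x$ contributes to $\Gamma$. It occurs where $r<3$, and there $A$ is diagonal. The entries affected are $1-|v|^2$ in $\Up$ and $(1-|v|^2)^{1/2}v$ in $\sigma$, where $v=2^{-1/2}(\cos\vartheta\sin x,\ \sin\vartheta)$. Let a prime denote $\p_x$ with $\vartheta$ held fixed. Then $|v'|^2=\frac12-|v|^2$, and
\[
|(|v|^2)'|^2+|((1-|v|^2)^{1/2}v)'|^2=(1-|v|^2)|v'|^2+\frac{2-|v|^2}{1-|v|^2}(v\cdot v')^2\le\frac{|v'|^2}{1-|v|^2}\le\frac12 .
\]
Since $\p/\p\bar z_2=\frac12\p_x$ on functions of $x$, we get $\Gamma\le\frac18+o(1)$, and so $T\le\frac14$. Equality will follow from (ii) and Theorem \ref{thm:T}.

\emph{Proof of} (ii). Fix $0<t\le\frac14$. For $m=m_k$ put $\ell=m-d$ and $\Phi=m\phi+t|z|^2$. Let $u_k$ be the function from Lemma \ref{lem:ridge} for the radius $R_k$, and define
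\[
u(z)=u_k(z-a_k)e^{-t\langle z,a_k\rangle},\qquad\gamma=\bar ue^{\Phi},\qquad I_0=\int|u|^2e^{\Phi},\qquad I_1=\int|\dbar u|^2e^\Phi .
\]
On $B(a_k,R_k)$, $m\phi$ differs from $\Psi_k(z-a_k)$ by a constant. Hence
\begin{equation}\label{eq:ratio}
I_1\le CR_k^{-2}I_0 .
\end{equation}
All forms below are supported where $|w|\le3$, so the factor $e^{\pm t|w|^2}$ affects only constants. Constants are independent of $k$. We write $dz$, $d\bar z$ and $dw$ for the full wedge products.

The form $f=w_1^\ell\gamma\,d\bar z$ lies in the range of $\dbar$. Indeed, the Cauchy transform in $z_1$ gives a bounded primitive, which is square integrable because $t>0$. Put $\omega_j=\dbar(\bar w_je^\phi)$ and
\[
h=u\,(\bar w_1e^{\phi})^\ell\,\omega_1\wedge\dots\wedge\omega_d\wedge dz\wedge dw\quad\text{on }\Om .
\]
Since $\dbar(|w|^2e^\phi)=\sum w_j\omega_j$, we have $\dbar\rho\wedge h=0$. So extending $h$ by zero creates no boundary term, and $\dbar h$ is obtained by replacing $u$ with $\dbar u$. With $c_\ell=\int_{|w|<1}|w_1|^{2\ell}$, we have $\int_{|w|^2<e^{-\phi}}|w_1|^{2\ell}=c_\ell e^{-m\phi}$. Therefore
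\[
\Big|\int f\wedge h\Big|=2^nc_\ell I_0,\qquad\|f\|_t^2\le c_\ell I_0,\qquad\|\dbar h\|_{-t}^2\le Cc_\ell I_1 .
\]
If the range of $\dbar$ were closed, then $f=\dbar v$ with $\|v\|_t\le C\|f\|_t$. This would give $|\int f\wedge h|\le C\|f\|_t\|\dbar h\|_{-t}$, that is, $I_0\le CI_1$. For large $k$ this contradicts \eqref{eq:ratio}.

\emph{Proof of} (iii). Now $d\ge2$, and the degree is $n-1-q=d-1$. Let $\Pi$ be the projection onto $\ker\p\rho$, and put $\Up'=\Pi-\Up$ on $b\Om$. Then $\Up'$ is tangential, has bounded derivatives, and satisfies $0\le\Up'\le I$ and $\Tr\Up'\ge d-\frac12$. For $-\rho$ and $\Up'$, the inequality in Definition \ref{defn:weak}(i) again reduces to $\frac12A\cdot\phi\ge0$. So $\Om'=\C^n\setminus\bar\Om$ satisfies the hypotheses of \cite[Theorem 2.4]{HRa}.

Keep $t,u,\gamma$ as above. The form
\[
\mathcal K=\bar w_1^\ell|w|^{-2m}\sum_j(-1)^{j-1}\bar w_j\bigwedge_{i\ne j}d\bar w_i
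\]
is closed for $w\ne0$. Let $\chi(w)$ be a cutoff equal to $1$ for $|w|\le2$ and $0$ for $|w|\ge3$. Let $\xi$ be a smooth function on $\R$ equal to $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. On $\Om'$ put
\[
f=u\chi\mathcal K,\qquad h=\gamma w_1^\ell\,\dbar\big(\xi(m\rho)\big)\wedge d\bar z\wedge dz\wedge dw .
\]
Then $h$ is closed and compactly supported in $\Om'\cap\{|w|<2\}$ for large $k$. Let $s_\ell$ be the integral of $|w_1|^{2\ell}$ over the unit sphere. Stokes' theorem in $w$ gives $|\int f\wedge h|=c\,s_\ell I_0$, with $c>0$ depending only on $n$ and $q$. We have $|\mathcal K|^2=|w_1|^{2\ell}|w|^{2-4m}$ and $e^{|\phi|}\le2$, and $h$ lives on a shell of width $O(1/m)$. Polar coordinates in $w$ then give
\[
\|h\|_t^2\le Cms_\ell I_0,\qquad\|\dbar f\|_{-t}^2\le Cs_\ell\big(m^{-1}I_1+2^{-m}I_0\big).
\]
If $E_{d-1}(-t)$ held on $\Om'$, then (D) would give $|\int f\wedge h|\le C\|\dbar f\|_{-t}\|h\|_t$. Hence $I_0\le C(I_1+m2^{-m}I_0)$, which again contradicts \eqref{eq:ratio}.
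\end{proof}

\begin{thebibliography}{HR15}

\bibitem[AG62]{AG62} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem[CH]{CH} D. Chakrabarti and P. S. Harrington, \emph{A modified Morrey--Kohn--H\"ormander identity and applications to the $\dbar$-problem}, arXiv:1811.03715.

\bibitem[CHR26]{CHR} D. Chakrabarti, P. S. Harrington and A. Raich, \emph{The $\dbar$-problem on $Z(q)$-domains}, Pacific J. Math. 342 (2026), no. 1.

\bibitem[CS12]{CS12} D. Chakrabarti and M.-C. Shaw, \emph{$L^2$ Serre duality on domains in complex manifolds and applications}, Trans. Amer. Math. Soc. 364 (2012), 3529--3554.

\bibitem[HR13]{HR13} P. S. Harrington and A. Raich, \emph{Defining functions for unbounded $C^m$ domains}, Rev. Mat. Iberoam. 29 (2013), 1405--1420.

\bibitem[HR15]{HR15} P. S. Harrington and A. Raich, \emph{Closed range for $\dbar$ and $\dbar_b$ on bounded hypersurfaces in Stein manifolds}, Ann. Inst. Fourier 65 (2015), 1711--1754.

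\bibitem[HRa]{HRa} P. S. Harrington and A. Raich, \emph{Closed range of $\dbar$ on unbounded domains in $\C^n$}, arXiv:1507.06211.

\bibitem[HRb]{HRb} P. S. Harrington and A. Raich, \emph{A remark on boundary estimates on unbounded $Z(q)$ domains in $\C^n$}, arXiv:1512.02523.

\bibitem[HRc]{HRc} P. S. Harrington and A. Raich, \emph{Closed range of $\dbar$ in $L^2$-Sobolev spaces on unbounded domains in $\C^n$}, arXiv:1704.07507.

\bibitem[HRd]{HRd} P. S. Harrington and A. Raich, \emph{Strong closed range estimates: necessary conditions and applications}, arXiv:1904.09345.

\bibitem[Ho91]{Ho91} L.-H. Ho, \emph{$\dbar$-problem on weakly $q$-convex domains}, Math. Ann. 290 (1991), 3--18.

\bibitem[H\"or65]{Hor65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem[LL08]{LL} C. Le Bris and P.-L. Lions, \emph{Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients}, Comm. Partial Differential Equations 33 (2008), 1272--1317.

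\bibitem[Ott12]{Ott12} J. C. Ottem, \emph{Ample subvarieties and $q$-ample divisors}, Adv. Math. 229 (2012), 2868--2887.

\bibitem[SV79]{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
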